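\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Moduli of generalised Picard bundles]{A direct approach to the moduli of generalised Picard bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14J60}

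\begin{abstract}
Let $\M$ be the moduli space of stable bundles of coprime rank $n\ge2$ and degree $d$ on a complex curve. We give a short proof of the theorem of Biswas, Brambila-Paz and Newstead which provides a fine moduli space for deformations of generalised Picard bundles on $\M$ and identifies it, in large degree, with a component of a moduli space of stable bundles. Both parts rest on one exact sequence on a projective space, and both are obtained under weaker hypotheses. We also show that the original statement needs a correction: in the non-separated space of all simple bundles, the Picard bundles fill a dense open subset of a component, but not always the whole component.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth connected projective curve over $\mathbb C$, of genus $g\ge2$, and fix coprime integers $n\ge2$ and $d$. Write $\M=\M_{n,d}$ for the moduli space of stable bundles on $C$ with this rank and degree, and $\M_\xi\subset\M$ for the locus of bundles with determinant $\xi$. Choose a universal bundle $\U$ on $\M\times C$. We call a non-zero vector bundle $A$ on $C$ \emph{admissible} if $H^1(A\otimes E)=0$ for every $E\in\M$. In this case
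\[\W(A):=p_{1*}(p_2^*A\otimes\U)\]
is locally free and commutes with base change. It is the \emph{(generalised) Picard bundle} of $A$. Given integers $n_0\ge1$ and $d_0$, put
\[\mu:=\frac dn+\frac{d_0}{n_0}.\]
When $\mu>2g-2$, every stable bundle $E_0\in\M_{n_0,d_0}$ is admissible.

On the Jacobian, the deformations of Picard bundles were determined by Kempf \cite{k} and Mukai \cite{mu}. Biswas, Brambila-Paz and Newstead treated $\M_\xi$ in \cite{bbn06} and $\M$ in \cite{bbn}. Earlier results on stability include \cite{el,hp} for the Jacobian and \cite{li,bbgn} for $n\ge2$, $n_0=1$. Our purpose is to give a simpler proof of the main theorem of \cite{bbn} (Theorem 1.5 there, refined in Theorem 7.10). We state the stability assertion first. Let $\theta_{n,d}$ be a theta divisor on $\M$.

\begin{theorem}\label{stab}
If $E_0\in\M_{n_0,d_0}$ and $\mu>2g-1$, then $\W(E_0)$ is $\theta_{n,d}$-stable, and its restriction to each $\M_\xi$ is stable.
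\end{theorem}

In \cite[Theorem 1.4]{bbn} the first assertion is proved under the stronger condition $\mu>(n+1)(g-1)+\frac1n$. The second seems to be new for $n_0\ge2$. It occurs as a hypothesis in \cite{bbn06}, and a weaker property is obtained in \cite[Theorem 1.3]{bbn}.

For $\mu>2g-2$, let $\M_0(\M)$ be the moduli space of simple bundles on $\M$ having the same Chern character as the $\W(E_0)$.

\begin{theorem}\label{main}
Assume that $g\ge3$, $(g,n)\ne(3,2)$ and $\mu>2g-2$.
\begin{itemize}
\item[(i)] The formula $\beta(L,E_0)=L\otimes\W(E_0)$ defines an open immersion
\[\beta:\pic^0(\M)\times\M_{n_0,d_0}\lra\M_0(\M).\]
Its image $\B$ is isomorphic to $\pic^0(C)\times\M_{n_0,d_0}$, is smooth of dimension $g+n_0^2(g-1)+1$, and is dense in an irreducible component of $\M_0(\M)$.
\item[(ii)] If $\gcd(n_0,d_0)=1$, then $\B$ is projective and is a fine moduli space for deformations of Picard bundles, families being taken up to a twist by a line bundle on the base. It is a connected and irreducible component of every separated open subspace of $\M_0(\M)$ which contains it.
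\item[(iii)] If $\gcd(n_0,d_0)=1$ and $\mu>2g-1$, then $\B$ is a connected and irreducible component of the moduli space of $\theta_{n,d}$-stable bundles on $\M$. The universal bundle on $\B\times\M$ is stable for $a\theta_0+b\theta_{n_0,d_0}+c\theta_{n,d}$, where $a,b,c>0$ and $\theta_0$ is ample on $\pic^0(\M)$.
\end{itemize}
\end{theorem}

This covers every case considered in \cite[Theorems 1.5 and 7.10]{bbn}, together with $(g,n)=(3,3)$ and $(4,2)$. There is one difference in the conclusion. In \cite{bbn}, the completeness of $\B$ is taken to imply that $\B$ is an entire irreducible component of $\M_0(\M)$. This step requires separatedness, and the assertion, read literally, is false in general (Proposition \ref{example}). Parts (i) and (ii) give the corrected form. The assertions about the fine moduli space and about stable bundles are unaffected.

The proof in \cite{bbn} reduces the deformation problem to the main results of \cite{bbn06}. These use duality on $C\times\M_\xi\times C$, the cohomology of $\End\U_x$ from \cite{nr75}, a Hecke computation for $\W(E_0)\otimes\U_x^*$, and a further argument along the diagonal to identify a first direct image. Today one could appeal instead to the full faithfulness of the Fourier--Mukai functor from $C$ to $\M_\xi$. After work in \cite{na,fk,bm}, this was proved in general by Lee and Moon \cite{lm}, using parabolic wall-crossing and derived categories of GIT quotients. The stability assertion is proved in \cite{bbn} by a separate method, based on spectral curves.

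Of these tools we keep only the Hecke correspondence of Narasimhan and Ramanan \cite{nr75,nr78}. The way we use it, by discarding a locus of high codimension and exploiting the acyclicity of $\OO(-1)$, follows \cite[Section 3]{bbn06}. The change is that we apply it to $\W(E_0)^*\otimes\U_x$. The relevant direct image then lies in degree zero and is identified by the evaluation map, so the Hecke computation finishes the argument. The same exact sequence, with an elementary bound for spaces of sections (Lemma \ref{sections}), replaces the spectral curves.

Section \ref{hecke} sets up the exact sequence. Theorem \ref{stab} is proved in section \ref{stability} and Theorem \ref{main} in section \ref{deformations}.

Stability always means slope-stability, and $\mu(G)$ is the slope of a bundle $G$ on a curve. We write $G_x$ for a fibre and $\U_x$ for $\U|_{\M\times\{x\}}$, and we omit $C$ from the notation for cohomology. Let $J=\pic^0(C)$, with principal polarisation $\Theta$. The following standard facts will be used.
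\begin{itemize}
\item[I] Moduli spaces of stable bundles of rank $r$ on $C$ are smooth and irreducible of dimension $r^2(g-1)+1$, and have universal bundles \'etale locally. In the coprime case they are projective and fine. Tensor products of semistable bundles are semistable.
\item[II] $\M_\xi$ is a smooth projective variety with $\pic(\M_\xi)\cong\mathbb Z$, and $\pic^0(\M)\cong J$ \cite{dn}. In particular, $h^1(\M_\xi,\OO)=0$ and $h^1(\M,\OO)=g$.
\item[III] $\theta_{n,d}$ is ample, and its pullback under $J\to\M$, $L\mapsto L\otimes E$, is numerically a positive multiple of $\Theta$. (It is the inverse determinant of cohomology of $\U\otimes p_2^*F$ for a bundle $F$ with $\chi(E\otimes F)=0$. To compute the pullback, filter $E\otimes F$ by line bundles.)
\item[IV] $\M_0(\M)$ is an algebraic space, locally of finite type, which represents the \'etale sheafification of the functor of families of simple bundles with the given Chern character \cite[Theorem 7.4]{ak}. Its tangent space at $\mathcal V$ is $H^1(\M,\End\mathcal V)$. The stable bundles form a separated open subspace.
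\end{itemize}

\section{Picard bundles and the Hecke correspondence}\label{hecke}

In this section we recall the Hecke correspondence and restrict Picard bundles to its fibres.

Fix $x\in C$. Let $\pi:P\to\M$ be the bundle of one-dimensional quotients of $\U_x$, with tautological quotient $\pi^*\U_x\to T$. A point of $P$ is a pair $(E,\lambda)$, where $\lambda$ is a non-zero linear form on $E_x$, up to a scalar. It determines a bundle of degree $d-1$,
\[E'=\ker\bigl(E\lra E_x\stackrel{\lambda}{\lra}\mathbb C\bigr).\]
We say that $(x,\lambda)$ is \emph{good for $E$} if
\begin{equation}\label{good}
\frac{\deg F+1}{\rk F}<\frac dn\quad\text{for every subbundle }0\ne F\subsetneq E'.
\end{equation}
This is $(1,0)$-stability of $E'$. It is an open condition in families \cite[Proposition 5.3]{nr78}, and it implies stability. It therefore defines open sets $N\subset\M_{n,d-1}$ and $P^\circ\subset P$, and there is a morphism
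\[q:P^\circ\lra N,\qquad(E,\lambda)\longmapsto E'.\]

Conversely, let $E'\in N$ and let $\Pi\cong\mathbb P^{n-1}$ be the space of lines in $E'(x)_x$. Let $\E\subset p_2^*E'(x)$ be the vector bundle on $\Pi\times C$ of sections whose value along $\Pi\times\{x\}$ lies in the tautological line. Thus
\begin{equation}\label{family}
0\lra p_2^*E'\lra\E\lra\OO_{\Pi\times\{x\}}(-1)\lra0.
\end{equation}
Each member $E$ of $\E$ is stable by \eqref{good}, because $\deg F\le\deg(F\cap E')+1$ for any subbundle $F\subset E$. The two constructions are inverse to each other and can be carried out in families. Using \'etale local universal bundles on $N$, we see that $q$ is \'etale locally a projective bundle, with fibre $\Pi$ over $E'$. By the universal property of $\U$, there is a line bundle $R$ on $\Pi$ such that
\[(\pi\times1)^*\U|_{\Pi\times C}\cong\E\otimes p_1^*R,\qquad T|_\Pi\cong R(-1),\]
compatibly with the quotient maps at $x$.

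For admissible $A$, evaluation at $x$ followed by $\pi^*\U_x\to T$ gives a homomorphism
\[\epsilon:\pi^*\W(A)\lra A_x\otimes T.\]

\begin{lemma}\label{sequence}
Put $W_\Pi=\pi^*\W(A)|_\Pi\otimes R^{-1}$. There is an exact sequence of vector bundles on $\Pi$
\begin{equation}\label{key}
0\to H^0(A\otimes E')\otimes\OO\to W_\Pi\stackrel{\epsilon}{\to}A_x\otimes\OO(-1)\to H^1(A\otimes E')\otimes\OO\to0.
\end{equation}
\end{lemma}

\begin{proof}
Tensor \eqref{family} by $p_2^*A$ and push forward to $\Pi$. Admissibility gives $p_{1*}(p_2^*A\otimes\E)=W_\Pi$ and $R^1p_{1*}(p_2^*A\otimes\E)=0$.
\end{proof}

We also need the usual dimension count (compare \cite[Proposition 5.4]{nr78} and \cite[Section 3]{bbn06}).

\begin{lemma}\label{codim}
The codimension of $P\setminus P^\circ$ in $P$ is at least $(n-1)(g-2)+1$. Hence $P^\circ$ is never empty, and the codimension is at least $3$ if $g\ge3$ and $(g,n)\ne(3,2)$.
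\end{lemma}

\begin{proof}
Suppose that $F\subset E'$, of rank $r$ and degree $e$, violates \eqref{good}. Then $F$ is saturated in $E$, for otherwise its saturation would have slope at least $d/n$. So $F$ is a subbundle of $E$ with $\lambda(F_x)=0$. The integer $s=rd-ne$ satisfies $0<s\le n$, and $s\ne n$ by coprimality. In particular only finitely many $(r,e)$ occur.

Fix $(r,e)$. First-order deformations of the pair $F\subset E$ are classified by $H^1(\End_FE)$, where $\End_FE$ is the kernel of the surjection $E^*\otimes E\to F^*\otimes(E/F)$. Since $E$ is simple, $h^0(\End_FE)=1$. The relative Quot scheme over $\M$ therefore has dimension at most
\[h^1(\End_FE)=\dim\M+\chi(F^*\otimes(E/F))=\dim\M+s-r(n-r)(g-1)\]
at this pair. The equation $\lambda(F_x)=0$ imposes $r$ conditions on $\lambda$. So the codimension is at least
\[r(n-r)(g-1)-s+r\ge(n-1)(g-1)-(n-1)+1.\qedhere\]
\end{proof}

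\section{Stability of Picard bundles}\label{stability}

In this section we prove Theorem \ref{stab} by restricting to two curves through a general point of $\M$. One is a line in a Hecke fibre, in the spirit of \cite{bbgn}. The other is an Abel--Jacobi curve, as in \cite{el,li}. We combine them on $J\times\M_\xi$, following \cite[Lemma 6.1 and Remark 6.2]{bbn}.

For a semistable bundle $G$ of slope $t$ on $C$, Clifford's theorem \cite[Theorem 2.1]{bgn} and Riemann--Roch give
\begin{equation}\label{clifford}
\frac{h^0(G)}{\rk G}\le
\begin{cases}
0&\text{if }t<0,\\
1+t/2&\text{if }0\le t\le2g-2,\\
t+1-g&\text{if }t>2g-2.
\end{cases}
\end{equation}
The next lemma is what allows Hecke fibres to detect stability when $n_0\ge2$. For $\lambda\in E_x^*$, we also write $\lambda$ for the induced map $(E_0\otimes E)_x\to(E_0)_x$.

\begin{lemma}\label{sections}
Let $E_0\in\M_{n_0,d_0}$, $E\in\M$ and $\mu>2g-1$. Let $V$ be a non-zero proper subspace of $H^0(E_0\otimes E)$. Let $k$ be the largest rank of the maps
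\[V\lra(E_0)_x,\qquad s\longmapsto\lambda(s(x)),\]
for $x\in C$ and $\lambda\in E_x^*$. Then $\dim V<kn(\mu+1-g)$.
\end{lemma}

\begin{proof}
Let $G\subset E_0\otimes E$ be the subbundle generically generated by $V$. Let $x$ be any point at which $V$ spans $G_x$. If $e_1,\dots,e_n$ is a basis of $E_x$, with dual basis $\lambda_1,\dots,\lambda_n$, then
\begin{equation}\label{box}
G_x\subset\bigoplus_{i=1}^n\lambda_i(G_x)\otimes e_i.
\end{equation}
Hence $\rk G\le kn$. As $E_0\otimes E$ is semistable, the Harder--Narasimhan quotients of $G$ have slope at most $\mu$. Since $g<\mu+1-g$, \eqref{clifford} shows that each has $h^0/\rk\le\mu+1-g$, with equality only if its slope is $\mu$. Therefore
\[\dim V\le h^0(G)\le(\mu+1-g)\rk G\le kn(\mu+1-g).\]

Suppose that equality holds throughout. Then $V=H^0(G)$ and $\mu(G)=\mu$. Moreover \eqref{box} is an equality, and each $\lambda_i(G_x)$ has dimension $k$. The image of $G_x$ under $\lambda_1+\dots+\lambda_n$ is then $\sum_i\lambda_i(G_x)$. This has dimension at most $k$, so the spaces $\lambda_i(G_x)$ all coincide. It follows that $G=A\otimes E$, where $A$ is the saturation of the image of $G\otimes E^*\to E_0$. Now $\mu(A)=\mu(E_0)$, so $A=E_0$ by stability. Thus $V=H^0(E_0\otimes E)$, a contradiction.
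\end{proof}

The second lemma is part of a theorem of Butler \cite[Theorem 1.2]{bu}. For completeness we give a version of his argument; see also \cite{hp}.

\begin{lemma}\label{butler}
If $G$ is semistable of slope $\nu\ge2g$, then the kernel $M_G$ of the surjection $H^0(G)\otimes\OO_C\to G$ is semistable.
\end{lemma}

\begin{proof}
Put $c=1-g/\nu\ge\frac12$, so that $\mu(M_G)=-1/c$ by Riemann--Roch. By \eqref{clifford}, a semistable bundle of slope $t\in[0,\nu]$ has $h^0/\rk\le1+ct$.

Let $S\ne0$ be a subbundle of $M_G$ and put $Q=(H^0(G)\otimes\OO_C)/S$. Let $\overline Q$ be the quotient of $Q$ by the part of its Harder--Narasimhan filtration with slopes greater than $\nu$. Then $\deg\overline Q\le\deg Q$. As $\overline Q$ is globally generated, its Harder--Narasimhan slopes lie in $[0,\nu]$. The map $Q\to G$ factors through $\overline Q$, so the identity of $H^0(G)$ factors through $H^0(\overline Q)$. Consequently
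\[\rk S+\rk Q=h^0(G)\le h^0(\overline Q)\le\rk\overline Q+c\deg\overline Q\le\rk Q-c\deg S.\]
This says that $\mu(S)\le-1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
The bundle $\W=\W(E_0)$ has rank $w=n_0n(\mu+1-g)$. Let $\F\subset\W$ be a subsheaf of rank $r$, with $0<r<w$, and put
\[D=w\,c_1(\F)-r\,c_1(\W).\]
We have to show that $D$ has negative degree with respect to $\theta_{n,d}$.

Let $\M'$ be the dense open set on which $\F$ is a subbundle. Suppose that $\gamma:\Gamma\to\M$ is a morphism from a smooth connected projective curve whose image meets $\M'$. Let $\F_\Gamma$ be the subbundle of $\gamma^*\W$ which agrees with $\gamma^*\F$ over $\M'$. The map $\det\F\to\bigwedge^r\W$ induces a non-zero map $\gamma^*\det\F\to\det\F_\Gamma$, whence
\begin{equation}\label{curve}
\deg\gamma^*D\le rw\bigl(\mu(\F_\Gamma)-\mu(\gamma^*\W)\bigr).
\end{equation}

\emph{Step 1.} By Lemma \ref{codim}, we can choose $E\in\M'$ for which some $(x,\lambda)$ is good. Apply Lemma \ref{sections} to $V=\F_E\subset H^0(E_0\otimes E)$. It gives $r<kw/n_0$. The pairs $(x,\lambda)$ form an irreducible variety, in which the good pairs and the pairs attaining the rank $k$ are non-empty open subsets. Choose a pair in both, and let $\Gamma$ be a line through $(E,\lambda)$ in the corresponding fibre $\Pi$. Take $\gamma=\pi|_\Gamma$.

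By \eqref{key}, $W_\Pi|_\Gamma$ has degree $-n_0$. Consider the map
\[\epsilon:\F_\Gamma\otimes R^{-1}\lra(E_0)_x\otimes\OO_\Gamma(-1).\]
Its image has rank at least $k$, and so has degree at most $-k$. Its kernel lies in a trivial bundle, and so has degree at most $0$. Hence
\[\mu(\F_\Gamma)-\mu(\gamma^*\W)\le-\frac kr+\frac{n_0}w<0.\]
Now $\gamma$ maps $\Gamma$ into $\M_\xi$, where $\xi=\det E$. By \eqref{curve} and II, $D|_{\M_\xi}$ is a negative multiple of the ample generator.

Goodness is preserved on tensoring $E$ by an element of $J$. So, for every $\xi$, the general member of $\M_\xi$ has a good pair. The argument just given therefore applies equally to subsheaves of $\W|_{\M_\xi}$, and proves the second assertion of the theorem.

\emph{Step 2.} Define $\phi:C\to\M$ by $\phi(y)=E(x-y)$, so that $\phi(x)=E\in\M'$. This map classifies the family $p_2^*(E(x))(-\Delta)$, where $\Delta\subset C\times C$ is the diagonal. Put $G=E_0\otimes E(x)$, a semistable bundle of slope $\mu+1>2g$. Up to a twist by a line bundle,
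\[\phi^*\W\cong p_{1*}\bigl(p_2^*G(-\Delta)\bigr)=M_G.\]
Lemma \ref{butler} and \eqref{curve} give $\deg\phi^*D\le0$.

\emph{Step 3.} Tensor product defines a finite surjective map $f:J\times\M_\xi\to\M$, with $\xi=\det E$. Since $h^1(\M_\xi,\OO)=0$, we can write $f^*D=D_1+D_2$ and $f^*\theta_{n,d}=\theta_1+\theta_2$, the summands coming from the two factors. Put $m=\dim\M_\xi$. Step 1 gives $D_2\theta_2^{m-1}<0$. By the Poincar\'e formula and Step 2,
\[D_1\Theta^{g-1}=(g-1)!\,\deg\phi^*D\le0,\]
so $D_1\theta_1^{g-1}\le0$ by III. Finally, $(\deg f)\,D\cdot\theta_{n,d}^{g+m-1}$ equals
\[\binom{g+m-1}{m}(D_1\theta_1^{g-1})(\theta_2^m)+\binom{g+m-1}{g}(\theta_1^g)(D_2\theta_2^{m-1}),\]
which is negative.
\end{proof}

\begin{remark}\label{rankone}
Step 2 works for any $E\in\M'$ and $x\in C$, and does not use $n\ge2$. With the Poincar\'e formula it gives the known semistability of $\W(E_0)$ for $n=1$ and $\mu>2g-1$.
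\end{remark}

\section{Deformations of Picard bundles}\label{deformations}

In this section we assume that $g\ge3$ and $(g,n)\ne(3,2)$. We first compute the cohomology needed for Theorem \ref{main}, using the following general fact twice.

\begin{lemma}\label{leray}
Let $f:X\to Y$ be a smooth proper morphism of smooth varieties and $u$ a homomorphism of vector bundles on $X$. Suppose that, on each fibre of $f$, $u$ induces isomorphisms on $H^0$ and $H^1$, and that the dimensions of these spaces do not depend on the fibre. Then $u$ induces isomorphisms on $H^0(X,-)$ and $H^1(X,-)$.
\end{lemma}

\begin{proof}
By Grauert's base change theorem, $f_*u$ and $R^1f_*u$ are isomorphisms. This settles $H^0$. For $H^1$, apply the five lemma to the Leray sequences
\[0\to H^1(Y,f_*-)\to H^1(X,-)\to H^0(Y,R^1f_*-)\to H^2(Y,f_*-).\qedhere\]
\end{proof}

\begin{proposition}\label{cohomology}
Let $A$ and $B$ be admissible and let $L\in\pic^0(\M)$. For $i=0,1$, evaluation induces an isomorphism
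\[H^i\bigl(\M\times C,\,L\boxtimes(A^*\otimes B)\bigr)\stackrel{\cong}{\lra}H^i\bigl(\M,\,L\otimes\W(A)^*\otimes\W(B)\bigr).\]
\end{proposition}

\begin{proof}
The evaluation map $p_1^*\W(A)\to p_2^*A\otimes\U$ gives, on transposing and twisting, a homomorphism
\[u:L\boxtimes A^*\lra p_1^*\bigl(L\otimes\W(A)^*\bigr)\otimes\U.\]
Fix $x\in C$. Since $\pi_*\OO_P=\OO_\M$ and $\pi_*T=\U_x$, the restriction $u_x$ of $u$ to $\M\times\{x\}$ is the direct image under $\pi$ of the map
\[v:\pi^*L\otimes A_x^*\lra\pi^*\bigl(L\otimes\W(A)^*\bigr)\otimes T\]
obtained in the same way from $\epsilon$.

On a fibre $\Pi$ of $q$, the line bundle $\pi^*L$ is topologically trivial and hence trivial. Dualising \eqref{key} and tensoring by $\OO(-1)$ therefore gives an exact sequence
\begin{multline*}
0\lra H^1(A\otimes E')^*\otimes\OO(-1)\lra A_x^*\otimes\OO\\
\stackrel{v}{\lra}W_\Pi^*(-1)\lra H^0(A\otimes E')^*\otimes\OO(-1)\lra0.
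\end{multline*}
The two outer terms have no cohomology, because $n\ge2$. So $v|_\Pi$ is an isomorphism on cohomology. By Lemma \ref{leray}, $v$ is an isomorphism on $H^0$ and $H^1$ over $P^\circ$.

Removing a closed set of codimension at least $3$ from a smooth variety changes neither $H^0$ nor $H^1$ of a vector bundle. By Lemma \ref{codim}, the same conclusion therefore holds over $P$. As $\OO_P$ and $T$ have no higher direct images under $\pi$, it follows that $u_x$ is an isomorphism on $H^0$ and $H^1$. The dimensions, $h^i(\M,L)\rk A$, are independent of $x$.

Now apply Lemma \ref{leray} to $p_2:\M\times C\to C$ and $u\otimes1_{p_2^*B}$. For $i=0,1$ we obtain
\[H^i\bigl(\M\times C,\,L\boxtimes(A^*\otimes B)\bigr)\cong H^i\bigl(\M\times C,\,p_1^*(L\otimes\W(A)^*)\otimes\U\otimes p_2^*B\bigr).\]
Since $B$ is admissible, the projection formula for $p_1$ identifies the right-hand side with $H^i(\M,L\otimes\W(A)^*\otimes\W(B))$.
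\end{proof}

\begin{corollary}\label{consequences}
Let $A$ and $B$ be admissible and let $L,L'\in\pic^0(\M)$.
\begin{itemize}
\item[(i)] If $A$ is simple, then so is $\W(A)$, and
\[h^1(\M,\End\W(A))=g+(\rk A)^2(g-1)+1.\]
\item[(ii)] If $L\otimes\W(A)\cong L'\otimes\W(B)$, then $L\cong L'$ and $A\cong B$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $B=A$ and $L=\OO_\M$ in the proposition, and use the K\"unneth formula with $h^1(\M,\OO)=g$.

For $i=0$ and trivial line bundle, the isomorphism of the proposition is, by its construction, the map $\Hom(A,B)\to\Hom(\W(A),\W(B))$ given by the functor $\W$. So $\W$ is fully faithful on admissible bundles; in particular $\W(A)\ne0$. In the situation of (ii), the proposition now gives $H^0(\M,L^{-1}\otimes L')\ne0$. Hence $L\cong L'$, and then $A\cong B$ by full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The variety $X=\pic^0(\M)\times\M_{n_0,d_0}$ is smooth and irreducible of dimension $\delta=g+n_0^2(g-1)+1$. The bundles $L\otimes\W(E_0)$ are simple and form a family \'etale locally on $X$, unique up to twists from the base. So $\beta$ is a morphism. By Corollary \ref{consequences}, $\beta$ is injective on closed points, and the tangent space of $\M_0(\M)$ has dimension $\delta$ at each point of the image.

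Injectivity shows that $\M_0(\M)$ has dimension at least $\delta$ at such a point, so it is smooth of dimension $\delta$ there. An injective holomorphic map between manifolds of equal dimension is a local isomorphism. Applying this in \'etale charts, we find that $\beta$ is \'etale. Being injective, it is an open immersion. The closure of the irreducible open set $\B$ is an irreducible component, and $\pic^0(\M)\cong\pic^0(C)$ by II.

(ii) Here $\B\cong X$ is projective, so it is closed as well as open in any separated open subspace which contains it. Let $\mathcal L$ be a Poincar\'e bundle on $\pic^0(\M)\times\M$ and $\U_0$ a universal bundle on $\M_{n_0,d_0}\times C$. Pull back $\mathcal L$, $\U_0$ and $\U$ to $X\times\M\times C$, and let $\widetilde\W$ be the direct image of their tensor product on $X\times\M$. This is a family with classifying map $\beta$.

Let $\mathcal V$ be a family of bundles on $\M$, parametrised by a possibly non-reduced scheme $S$, whose members lie in $\B$. Since $\B$ is open, any deformation of a Picard bundle has this property near the base point. The classifying map of $\mathcal V$ equals $\beta\circ h$ for a unique $h:S\to X$. By IV, $\mathcal V$ and $\mathcal V'=(h\times1)^*\widetilde\W$ are isomorphic \'etale locally on $S$. Simplicity and base change give $p_{S*}\End\mathcal V'=\OO_S$. Hence $K=p_{S*}(\mathcal V'^*\otimes\mathcal V)$ is a line bundle, and $p_S^*K\otimes\mathcal V'\to\mathcal V$ is an isomorphism. Thus $\widetilde\W$ is universal.

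(iii) By Theorem \ref{stab}, $\B$ lies in the separated open subspace of $\theta_{n,d}$-stable bundles. The first assertion now follows from (ii).

For the second we use the product argument of \cite[Lemma 2.2]{babn}. Consider the three coordinate slices through a point $(L,E_0,E)$ of $X\times\M$. On the first, $\widetilde\W$ is a direct sum of copies of one line bundle. On the second, it is the Picard bundle of $E$ on $\M_{n_0,d_0}$, which is semistable by Theorem \ref{stab} or Remark \ref{rankone}. On the third, it is the stable bundle $L\otimes\W(E_0)$. Expanding the power of the polarisation as in Step 3 expresses the degree of a sheaf as a fixed positive linear combination of its degrees on three general slices. So $\widetilde\W$ is stable.
\end{proof}

We finish by showing that the word ``separated'' cannot be removed from Theorem \ref{main}(ii), even under the hypotheses of \cite[Theorem 1.5]{bbn}.

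\begin{proposition}\label{example}
If $n_0=2$, $d_0=1$ and $d>n(2g-2)$, then $\B$ is not closed in $\M_0(\M)$.
\end{proposition}

\begin{proof}
Choose a line bundle $\eta$ of degree $1$ with $h^0(\eta)=0$. Then $h^1(\eta)=g-2>0$, so there is a non-split extension
\[0\lra\eta\lra A\lra\OO_C\lra0.\]
The bundle $A$ is unstable, and it is admissible because $\eta$ and $\OO_C$ are. An endomorphism of $A$ preserves $\eta$ and acts on $\eta$ and $\OO_C$ by scalars. These are equal because the extension does not split. Since $h^0(\eta)=0$, the endomorphism is itself a scalar. So $A$ is simple. By Corollary \ref{consequences}, $\W(A)$ is simple and is not isomorphic to any member of $\B$.

Like every bundle on $C$, $A$ belongs to a family $\{A_t\}$ with irreducible base and stable general member \cite[Proposition 2.6]{nr75}. Simplicity is an open condition, and so is admissibility because $\M$ is projective. After shrinking the base, $t\mapsto\W(A_t)$ is thus a morphism to $\M_0(\M)$ which sends the general point into $\B$. Hence $\W(A)$ lies in the closure of $\B$.
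\end{proof}

\end{document}
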